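\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\N}{\mathbf N}
\newcommand{\Sy}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\wt}{\operatorname{wt}}

\title[Conjugacy growth series, one point at a time]
{Conjugacy growth series of finitary permutation groups,
one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F69, 20B30, 05A17}
\keywords{Conjugacy growth series, finitary symmetric group,
wreath product, alternating group, partition function}

\begin{document}

\begin{abstract}
Bacher and de la Harpe have shown that the partition function counts
the conjugacy classes of the finitary symmetric group by length,
for every partition-complete set of transpositions.
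We derive this result, its finite versions, and its analogues
for wreath products and alternating groups from a single observation:
a cycle can be grown along a connected graph, one point at a time.
The cycle obtained gives upper bounds for conjugacy lengths,
and the number of edges used gives the matching lower bounds.
\end{abstract}

\maketitle

\begin{flushright}
\emph{Ajoutez quelquefois, et souvent effacez.}\\
(Boileau, \emph{L'Art po\'etique}, Chant I.)
\end{flushright}

\section{\textbf{Three series and one lemma}}
\label{sectionseries}

Consider a group $G$ with a generating set $S$.
The \textbf{conjugacy length} $\kappa(g)=\kappa_{G,S}(g)$ of $g\in G$
is the least number of letters from $S\cup S^{-1}$
needed to write some conjugate of $g$.
If each value of $\kappa$ is taken on finitely many conjugacy classes,
these are counted by the \textbf{conjugacy growth series}
$$
C_{G,S}(q)\,=\,\sum_{[g]} q^{\kappa(g)},
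$$
which has one term for each class $[g]$.

The finitely supported permutations of a non-empty set $X$
form the \textbf{finitary symmetric group} $\Sy(X)$,
and the even ones form its subgroup $\Alt(X)$.
We write $\Sy(n)$ when $X=\{1,\dots,n\}$.
Permutations are composed from right to left.
The length of a cycle $c$ is denoted by $|c|$, and
\emph{fixed points count as cycles of length $1$}.

\begin{defn}
A set $S$ of transpositions of $X$ is the edge set
of a graph $\Gamma(S)$ on $X$.
A non-empty subset of $X$ is \textbf{connected}
if it induces a connected subgraph.
Following \cite{BaHa--18}, call $S$ \textbf{partition-complete}
if $\Gamma(S)$ is connected and
\begin{equation}
\tag{PC}\label{PC}
\begin{aligned}
&\text{for all integers $m_1,\dots,m_k\ge2$ with $\textstyle\sum m_i\le|X|$,}\\
&\text{there are disjoint connected sets of sizes $m_1,\dots,m_k$.}
\end{aligned}
\end{equation}
\end{defn}

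In \cite{BaHa--18} the condition asks for disjoint trees of these sizes,
which amounts to the same.
Such a set $S$ generates $\Sy(X)$:
apply $(y,z)(x,y)(y,z)=(x,z)$ along paths of $\Gamma(S)$.
For $X=\N$ or $X=\{1,\dots,n\}$,
any set of transpositions containing all the $(i,i+1)$
is partition-complete, because intervals are connected.

Let $p(n)$ be the number of partitions of $n$.
Among these, let $p_k(n)$ count those with $k$ parts,
and $p_e(n)$ those with an even number of parts.
Here is the principal result of Bacher and de la Harpe
\cite[Propositions 1 and 8]{BaHa--18}.

\begin{prop}
\label{propsym}
Let $X$ be infinite.
Let $S\subset\Sy(X)$ and $S_n\subset\Sy(n)$, for $n\ge1$,
be partition-complete sets of transpositions. Then:
\begin{enumerate}[label=(\roman*),itemsep=.6em]
\item
$\displaystyle C_{\Sy(X),S}(q)=\sum_{L\ge0}p(L)q^L
=\prod_{j\ge1}\frac1{1-q^j}$,
and the coefficients have intermediate growth;
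\item
$\displaystyle C_{\Sy(n),S_n}(q)=\sum_{L=0}^{n-1}p_{n-L}(n)q^L$;
\item
$\displaystyle 1+\sum_{n\ge1}C_{\Sy(n),S_n}(q)\,t^n
=\prod_{j\ge1}\frac1{1-q^{j-1}t^j}$;
\item
the series of (i) is the coefficientwise limit
of the polynomials of (ii).
\end{enumerate}
\end{prop}

It has two companions,
\cite[Propositions 10 and 19]{BaHa--18}
and \cite[Propositions 11 and 28]{BaHa--18}.

\begin{prop}
\label{propwr}
Let $X$ be infinite and let $H$ be a finite group
with $M$ conjugacy classes.
If a generating set $S$ of $W=H\wr_X\Sy(X)$
satisfies Condition \eqref{PCwr} of Section~\ref{sectionwr}, then
$$
C_{W,S}(q)\,=\,\prod_{j\ge1}\frac1{(1-q^j)^M}.
$$
\end{prop}

\begin{prop}
\label{propalt}
Let $X\supset\N$. Let $S$ be a set of $3$-cycles
which generates $\Alt(X)$ and contains $(i,i+1,i+2)$ for all $i\in\N$.
Then
$$
\begin{aligned}
C_{\Alt(X),S}(q)\,&=\,\sum_{u\ge0}p(u)q^u\,\sum_{v\ge0}p_e(v)q^v\\
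&=\,\frac12\prod_{j\ge1}\frac1{(1-q^j)^2}
+\frac12\prod_{j\ge1}\frac1{1-q^{2j}}.
\end{aligned}
$$
\end{prop}

Any infinite set contains a copy of $\N$,
so this includes the set of all $3$-cycles of an arbitrary infinite set.

Our purpose is to show that the three propositions
follow from the next lemma, used in each case once for an upper bound
and once for a lower bound.

\begin{lem}
\label{grow}
Let $S$ be a set of transpositions of $X$,
and $Y$ a connected set of finite size $m$.
There are $m-1$ distinct elements of $S$, supported in $Y$,
whose product in a suitable order is an $m$-cycle on $Y$.
\end{lem}

\begin{rem}[earlier work]
The ingredients are classical.
Lemma~\ref{grow} is the usual way of growing a spanning tree,
combined with the rule for inserting a point in a cycle.
It is a weak form of the theorem of D\'enes \cite{Dene--59}
that the edges of a tree, multiplied in \emph{any} order,
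give a single cycle.
The idea of bounding a length through the components
of the graph of a word is taken from \cite[Lemma 3]{BaHa--18};
see also \cite[Lemma 1]{EvHN--14}.
What is saved here is the following.

(i)
The proof of Proposition~\ref{propsym} in \cite{BaHa--18}
uses D\'enes' theorem for the upper bound,
and the inequality between the numbers of vertices, edges and components
of a multigraph for the lower bound.
The latter can be replaced by linear algebra \cite{Mack--95}.
Alternatively, both bounds follow from the rule by which a transposition
cuts one cycle or joins two, recalled in \cite[Section 3]{MuNa--19}.
These proofs are already short, and the gain is accordingly modest:
we never cut a cycle, we join a cycle only to a fixed point,
and this one operation gives both bounds.

(ii)
The gain is larger for Proposition~\ref{propalt}.
The length of an even permutation with respect to all $3$-cycles
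was found by Herzog and Reid \cite{HeRe--76}.
In \cite[Lemmas 26 and 27]{BaHa--18}, the lower bound is treated
by rewriting words and analysing a minimal counterexample.
The most direct proof we know of, \cite[Proposition 3.1]{MuNa--19},
goes through the ways in which a $3$-cycle can meet
the cycles of a permutation, and then through the parities of the pieces.
Below, the bound is one chain of inequalities, without cases.

(iii)
For Proposition~\ref{propwr}, the value of the conjugacy length
is stated in \cite{BaHa--18} without an argument for the lower bound.
The same count supplies one.
\end{rem}

\subsection*{Overview}
Section~\ref{sectionsym} is a complete proof of the formulas
of Proposition~\ref{propsym}.
Sections~\ref{sectionwr} and~\ref{sectionalt} repeat the argument,
with other weights on cycles, for Propositions~\ref{propwr}
and~\ref{propalt}.
Two textbook facts are proved for completeness in
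Appendix~\ref{appendix}, so that no result of the articles cited is used.
We leave aside the other topics of \cite{BaHa--18},
such as further generating sets and congruences;
for the congruences, see \cite{CoDF--16}.

\section{\textbf{Proof of Lemma \ref{grow} and Proposition \ref{propsym}}}
\label{sectionsym}

\subsection{Proof of Lemma \ref{grow}}
Start from any point of $Y$, seen as a $1$-cycle.
Suppose that a cycle $(x_1,\dots,x_r)$ has been built in $Y$,
with $r<m$.
As $Y$ is connected, an edge joins one of its points
to a new point $x_{r+1}\in Y$.
After rotating the notation, this edge is $(x_r,x_{r+1})$, and
$$
(x_1,\dots,x_r)(x_r,x_{r+1})\,=\,(x_1,\dots,x_r,x_{r+1}).
$$
The new factor moves $x_{r+1}$, so it has not been used before.
Repeat until $r=m$. \qed

\subsection{Blocks}
Given a word in transpositions, call \textbf{blocks}
the connected components of the graph on $X$
whose edges are the letters of the word.
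Blocks are finite, and almost all are single points.
Each letter is supported in one block and preserves all of them,
so that each block is a union of cycles of the product.
By Lemma~\ref{grow},
\begin{equation}
\tag{B}\label{B}
\text{a block $B$ contains at least $|B|-1$ letters of the word.}
\end{equation}

\subsection{Proof of Proposition \ref{propsym}}
Let $X$ be finite or infinite, and $S$ partition-complete.
We claim that, for $g\in\Sy(X)$,
\begin{equation}
\tag{$\kappa$Sym}\label{ksym}
\kappa(g)\,=\,\sum_{c}\,(|c|-1),
\end{equation}
where $c$ runs over the cycles of $g$.

\emph{Upper bound.}
Let $m_1,\dots,m_k$ be the lengths of the non-trivial cycles of $g$.
Apply Lemma~\ref{grow} to the sets provided by \eqref{PC},
and multiply the resulting cycles.
This gives a conjugate of $g$, written with $\sum(m_i-1)$ letters.

\emph{Lower bound.}
Write any conjugate of $g$ as a word, with $L_B$ letters in the block $B$.
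By \eqref{B}, its cycles satisfy
\begin{equation}
\tag{$*$}\label{star}
\sum_{c\subset B}(|c|-1)\,\le\,|B|-1\,\le\,L_B .
\end{equation}
Summing over the blocks proves \eqref{ksym}.

\emph{Counting.}
For infinite $X$, a class is an arbitrary finite multiset
of cycle lengths $\ge2$.
Subtracting $1$ from each length identifies the classes with $\kappa=L$
with the partitions of $L$.
A part $j$ may be repeated freely, which accounts for
the factor $1/(1-q^j)$ in (i);
for the growth of $p(L)$, see \ref{growthp}.
In $\Sy(n)$, a class is a partition of $n$,
and $\kappa=L$ means that it has $n-L$ parts; this is (ii).
A part $j$ contributes $j-1$ to $\kappa$ and $j$ to $n$; this is (iii).
Finally, a permutation with $\kappa=L$ moves at most $2L$ points,
so the coefficients of $q^L$ in (i) and (ii) agree
for $n\ge2L$; this is (iv). \qed

\begin{rem}
The hypothesis \eqref{PC} cannot be weakened.
The lower bound holds for every generating set of transpositions,
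and each value of the right-hand side of \eqref{ksym}
is taken on finitely many classes.
Thus, if the series is that of (i) or (ii),
then \eqref{ksym} holds for every $g$.
For a shortest word representing a conjugate of $g$,
equality then holds in \eqref{star}, so each block is a single cycle.
The blocks are the connected sets required by \eqref{PC}.
\end{rem}

\section{\textbf{Wreath products}}
\label{sectionwr}

An element of $W=H\wr_X\Sy(X)$ is a pair $w=(\varphi,f)$,
where $f\in\Sy(X)$ and $\varphi\colon X\to H$ is almost everywhere $1$.
The product is
$(\varphi,f)(\psi,g)=(\varphi\cdot(\psi\circ f^{-1}),fg)$.
For $a\in H\smallsetminus\{1\}$ and $x\in X$, let $a_x\in W$
be the function equal to $a$ at $x$ and to $1$ elsewhere.

We consider generating sets $S$ made of transpositions
and of elements $a_x$; connectedness refers to the transpositions.
Call $x\in X$ \textbf{rich} if each non-trivial conjugacy class of $H$
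contains some $a$ with $a_x\in S$.
The hypothesis of Proposition~\ref{propwr} is:
\begin{equation}
\tag{PCwr}\label{PCwr}
\begin{aligned}
&\text{for all $m_1,\dots,m_k\ge1$, there are disjoint connected sets}\\
&\text{of sizes $m_1,\dots,m_k$, each containing a rich point.}
\end{aligned}
\end{equation}
This is the more general of the two versions
given in \cite[Section 3]{BaHa--18}.

The \textbf{colour} of a cycle $c=(x_1,\dots,x_m)$ of $f$
is the conjugacy class $\eta$ of $\varphi(x_m)\cdots\varphi(x_1)$ in $H$,
and its \textbf{type} is $(m,\eta)$.
The conjugacy classes of $W$ correspond to the finite multisets
of types other than $(1,1)$; see \ref{classeswr}.
Set $\wt(c)=|c|-1$ if the colour of $c$ is trivial,
and $\wt(c)=|c|$ otherwise.

\begin{proof}[Proof of Proposition \ref{propwr}]
We claim that $\kappa(w)=\sum_c\wt(c)$.

\emph{Upper bound.}
To the cycles of $w$ of types $(m_i,\eta_i)\ne(1,1)$,
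Condition \eqref{PCwr} assigns disjoint connected sets $Y_i$
of sizes $m_i$.
On $Y_i$, Lemma~\ref{grow} gives an $m_i$-cycle with $m_i-1$ letters.
If $\eta_i\ne1$, multiply it on the left by one more letter $a_x\in S$,
with $x\in Y_i$ rich and $a\in\eta_i$.
The product over $i$ is a conjugate of $w$
with $\sum_c\wt(c)$ letters.

\emph{Lower bound.}
Write a conjugate $(\varphi,f)$ of $w$ as a word,
and form the blocks of its transpositions.
Let $L_B$ count the letters in the block $B$,
including the letters $a_x$ with $x\in B$.
If there is such a letter $a_x$, then \eqref{B} gives
$$
\sum_{c\subset B}\wt(c)\,\le\,|B|\,\le\,L_B .
$$
If there is none, every letter lies in the subgroup
$\{(\psi,g)\mid g(B)=B,\ \psi|_B=1\}$.
Then all cycles in $B$ have trivial colour,
and \eqref{star} gives $\sum_{c\subset B}\wt(c)\le L_B$ again.
Sum over the blocks.

\emph{Counting.}
For each $j\ge1$ there are exactly $M$ types of weight $j$,
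namely $(j+1,1)$ and the $(j,\eta)$ with $\eta\ne1$.
Each contributes a factor $1/(1-q^j)$.
\end{proof}

\section{\textbf{Words in $3$-cycles}}
\label{sectionalt}

As $X$ is infinite, two elements of $\Alt(X)$
with the same cycle lengths are conjugate in $\Alt(X)$:
an odd conjugating permutation can be corrected
by a transposition of two fixed points.
Recall also that a permutation is even if and only if
it has an even number of cycles of even length.

\begin{proof}[Proof of Proposition \ref{propalt}]
We claim that, for $g\in\Alt(X)$,
\begin{equation}
\tag{$\kappa$Alt}\label{kalt}
\kappa(g)\,=\,\sum_c\Big\lfloor\frac{|c|}2\Big\rfloor .
\end{equation}

\emph{Upper bound.}
Denote by $[a,b]$ the cycle $(a,a+1,\dots,b)$.
It is the product $(a,a+1)(a+1,a+2)\cdots(b-1,b)$,
which is Lemma~\ref{grow} for an interval.
Grouping the factors two by two, we see that
a cycle $[a,b]$ of length $2r+1$ is a product of $r$ elements of $S$.
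For two adjacent cycles of lengths $2r$ and $2s$,
inserting $(b,b+1)^2$ between them gives
$$
[a,b]\,[b+1,d]\,=\,[a,b+1]\,[b,d].
$$
The cycles on the right have lengths $2r+1$ and $2s+1$,
so this is a product of $r+s$ elements of $S$.
It remains to choose a conjugate of $g$ whose non-trivial cycles
are of the form $[a,b]$, those of even length being adjacent in pairs.

\emph{Lower bound.}
Write a conjugate of $g$ as a product of $3$-cycles,
replace each $(x,y,z)$ by $(x,y)(y,z)$, and form the blocks.
The two halves of a $3$-cycle lie in the same block.
If $B$ contains $L_B$ of the $3$-cycles,
then $|B|\le2L_B+1$ by \eqref{B}. Hence
$$
\sum_{c\subset B}\Big\lfloor\frac{|c|}2\Big\rfloor
\,\le\,\Big\lfloor\frac{|B|}2\Big\rfloor\,\le\,L_B .
$$
Summing over the blocks proves \eqref{kalt}.

\emph{Counting.}
For $j\ge1$, record each cycle of length $2j+1$
as a part $j$ of a first partition,
and each cycle of length $2j$ as a part $j$ of a second one.
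The classes of $\Alt(X)$ correspond to the pairs of partitions
in which the second has an even number of parts,
and $\kappa$ is the sum of all parts.
This is the first formula.
In $\prod_j(1-zq^j)^{-1}$ the exponent of $z$ is the number of parts,
so averaging over $z=\pm1$ gives
$$
\sum_{v\ge0}p_e(v)q^v\,=\,
\frac12\prod_{j\ge1}\frac1{1-q^j}+\frac12\prod_{j\ge1}\frac1{1+q^j}.
$$
Multiplication by $\prod_j(1-q^j)^{-1}$ yields the second formula.
\end{proof}

\appendix

\section{\textbf{Reminder on partitions and conjugacy classes}}
\label{appendix}

\subsection{Growth of the partition function}
\label{growthp}
The product $\prod_j(1-q^j)^{-1}$ converges for $0<q<1$,
so $p(L)$ grows subexponentially.
If $L\ge(k+1)(k+2)/2$, each subset of $\{1,\dots,k\}$
can be completed to a partition of $L$ by a single part larger than $k$.
Hence $p(L)\ge2^k$, and $p(L)$ grows faster than any polynomial.

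\subsection{Classes in a wreath product}
\label{classeswr}
\emph{Two elements of $W$ are conjugate if and only if
they have equally many cycles of each type other than $(1,1)$.}
This is standard \cite[Chapter I, Appendix B]{Macd--95}; here is a proof.

Let $(\varphi,f)$ act on $H\times X$ by
$(h,x)\mapsto(\varphi(f(x))h,f(x))$.
This identifies $W$ with the group of permutations of $H\times X$
which commute with right multiplication by $H$
and are the identity above all but finitely many points of $X$.
The colour of an $m$-cycle $c$ of $w$ is the set of those $a\in H$
for which $w^mu=ua$ for some $u\in H\times c$.
Types are therefore preserved by conjugation.

Conversely, suppose that $w$ and $w'$ have the same numbers of cycles.
Choose a finite $Y\subset X$ such that both are the identity
outside $H\times Y$.
They also have equally many cycles of type $(1,1)$ in $Y$,
so their cycles in $Y$ can be matched by type.
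For each matched pair, of type $(m,\eta)$,
choose $a\in\eta$ and points $u,u'$ above the two cycles
with $w^mu=ua$ and $(w')^mu'=u'a$. Set
$$
v(w^iub)\,=\,(w')^iu'b\qquad(0\le i<m,\ b\in H),
$$
and let $v$ be the identity outside $H\times Y$.
Then $v\in W$ and $vw=w'v$.

\end{document}
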